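\documentclass[letterpaper,12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem*{introtheo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem*{introdefi}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theo]{Remark}

\def \F {\mathbb F}
\def \Z {\mathbb Z}
\def \cT {\mathcal T}
\def \Sep {\operatorname{Sep}}
\def \diag {\operatorname{diag}}

\begin{document}

\title{Matchings and the Packing Bound in Finite Simple Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We show that finite simple groups $G$ of Lie type meet the packing bound for the triple product property, and contain multiplicative matchings of size $|G|^{1-o(1)}$, if and only if both the rank and the characteristic tend to infinity. The same holds for $SL_n(\F_q)$, which settles a problem raised by Cohn and Umans in 2003. As a consequence we determine the families of finite simple groups in which matchings satisfy a power-saving bound. Previously, no family of finite groups of Lie type was known to meet the packing bound. \end{abstract}

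\maketitle

We study two closely related notions in a nontrivial finite group $G$:

\begin{introdefi} A {\em multiplicative matching} of size $M$ in $G$ is a list of triples $(s_i,t_i,u_i)\in G^3$, for $1\leq i\leq M$, such that $s_it_ju_k=1$ if and only if $i=j=k$. We write $M(G)$ for the largest possible size.

Nonempty subsets $S,T,U$ of $G$ have the {\em triple product property} if the equation $s's^{-1}t't^{-1}u'u^{-1}=1$, with $s,s'\in S$, $t,t'\in T$, and $u,u'\in U$, forces $s=s'$, $t=t'$, and $u=u'$. The {\em pseudo-exponent} $\alpha(G)$ is defined by letting $|G|^{3/\alpha(G)}$ be the maximum of $|S||T||U|$ over such triples. \end{introdefi}

The second notion is the basis of the approach of Cohn and Umans \cite{CU} to fast matrix multiplication. The product of any two of $|S|,|T|,|U|$ is at most $|G|$, and one has $2<\alpha(G)\leq 3$. A sequence of groups {\em meets the packing bound} if $\alpha(G)\to 2$. This implies $M(G)=|G|^{1-o(1)}$, so a power saving $M(G)\leq |G|^{1-c}$ prevents a family from meeting the packing bound. That is a principal reason for the interest in upper bounds for matchings \cite{BCCGNSU,BCCGU}.

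Sawin \cite{Sawin} obtained exponential savings for matchings in the powers of any fixed group, and proposed looking for strong bounds in the finite simple groups, one family at a time. Pratt \cite{Pratt} observed that quasirandomness gives a power saving in $PSL_2(\F_p)$.

In the other direction, Cohn and Umans proved that the symmetric groups meet the packing bound, and that $SL_n(\mathbb R)$ does so in the sense of dimensions \cite[Theorems 3.3 and 6.1]{CU}. They remarked that the real example suggests $\alpha(SL_n(\F_q))\to 2$ as $n,q\to\infty$, but that they could not prove it \cite[Section 5]{CU}. The real example depends on the positivity of a sum of squares, and there is no substitute given by subvarieties over an algebraically closed field \cite[Theorem 4.7]{BCGPU}. Blasiak, Cohn, Grochow, Pratt, and Umans \cite{BCGPU} showed that finite groups of Lie type of bounded rank do not meet the packing bound, and singled out the problem of meeting it in any finite groups of Lie type as an important challenge.

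We solve this problem, and at the same time decide which finite simple groups admit a power saving for matchings. The main contribution is a construction, which occupies the first two sections. Throughout, logarithms are natural, implied constants are absolute, and the rank of a group of Lie type is the rank of the ambient algebraic group.

Section 1 is about matrices. For $k$ a small multiple of $m$, and $\F_q$ of large characteristic, we find almost $q^{km}$ pairs $(R_w,S_w)$ of $k\times m$ matrices such that the small $k\times k$ matrix $R_wS_{w'}^T$ detects whether $w=w'$. This takes the place of positivity. In Section 2 we insert these families into the classical groups and obtain:

\begin{introtheo}[\ref{main}] Let $G$ be a finite simple group of Lie type, or a group $SL_n(\F_q)$, of rank $r$ and characteristic $p$. Let
\[\eta = r^{-1/7}+(\log p)^{-1/2}.\]
Then $G$ has three subsets with the triple product property, each of size at least $|G|^{1/2-O(\eta)}$. Consequently
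\[\alpha(G)\leq 2+O(\eta) \qquad\text{and}\qquad M(G)\geq |G|^{1-O(\eta)}.\] \end{introtheo}

No relation between $r$ and $p$ is assumed, and the degree of the field over $\F_p$ is arbitrary. In Section 3 we use existing methods to check that both terms in $\eta$ are needed, in the following sense:

\begin{introtheo}[\ref{classification}] Let $G$ run through a sequence of groups as above, with $|G|\to\infty$. The following are equivalent:
\begin{enumerate}
\item $\alpha(G)\to 2$.
\item $M(G)=|G|^{1-o(1)}$.
\item $r\to\infty$ and $p\to\infty$.
\end{enumerate} \end{introtheo}

So the suggestion of Cohn and Umans is correct exactly when the characteristic, and not only the size of the field, tends to infinity. Including the remaining simple groups gives:

\begin{introtheo}[\ref{simple}] Let $\mathcal G$ be a family of finite simple groups. There is a $c>0$ with $M(G)\leq |G|^{1-c}$ for all $G\in\mathcal G$ if and only if $\mathcal G$ contains only finitely many cyclic and alternating groups and $\min(r,p)$ is bounded on its members of Lie type. \end{introtheo}

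These results do not improve the bounds on the exponent of matrix multiplication. The packing bound is necessary, but not sufficient, for proving that the exponent is $2$, and the character degrees of a group of Lie type are too large for this \cite[Corollary 3.4]{BCGPU}. Theorem \ref{main} shows that the use of character degrees there cannot be avoided.

The induction in Section 2 follows the outline of the real example in \cite{CU}, with $k$ vectors treated at each step in place of one. The use of digits and spheres goes back to Behrend \cite{Behrend}. The families of Section 1 are matrix-valued relatives of matching vector families, which Dvir, Gopalan, and Yekhanin \cite{DGY} constructed from spheres. Hunter, Pohoata, Verstraete, and Zhang \cite{HPVZ} have recently built large induced matchings of points and lines over prime fields, also by lifting to the integers. Our new ingredient is a staggered arrangement of digits, which allows the rows to have almost full size even though their inner products are known only modulo $p$.

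\section{Separating Families}

\begin{defi} Let $F$ be a finite commutative ring. A {\em separating family} of shape $k\times m$ over $F$ is a finite set $W$, together with $k\times m$ matrices $R_w,S_w$ over $F$ for each $w\in W$, such that
\[R_wS_{w'}^T=R_wS_w^T \quad\text{implies}\quad w=w'.\]
Let $\Sep_F(k,m)$ be the largest possible value of $|W|$. \end{defi}

The matrices $S_w$ are distinct, so $\Sep_F(k,m)\leq |F|^{km}$. We want to approach this bound when $k/m$ is small.

Equality of two integer vectors on the same sphere can be read from their inner product. This remains true modulo $p$ if the entries are somewhat less than $\sqrt p$, but that gives only half of the exponent we want. To see how to do better, take four vectors $v_1,\dots,v_4$ with entries in $\{0,\dots,B-1\}$ and form the rows
\[ r_0=Bv_1+v_2,\quad r_1=Bv_3+v_4, \qquad s_0=v_1,\quad s_1=Bv_2+v_3,\quad s_2=Bv_4.\]
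We test $v_1$ using $r_0\cdot s_0$. Once $v_1$ is known we can remove it from $r_0$ and test $v_2$ using $r_0\cdot s_1$. Then we remove $v_2$ from $s_1$ and test $v_3$ using $r_1\cdot s_1$, and so on. The rows have entries of size $B^2$, but the products in each test have size only $B^3$.

We will use this pattern twice, so we set it up in general. Let $A$ be an abelian group with a biadditive pairing $\langle\cdot,\cdot\rangle$ taking values in another abelian group. Let $D$ be a finite set of {\em symbols} and $\cT$ a finite totally ordered set of {\em positions}. Suppose that for each $t\in\cT$ we are given integers $i(t),j(t)$ and functions $\phi_t,\psi_t\colon D\to A$. For a word $w\in D^{\cT}$, define
\[ r_i(w)=\sum_{t:\, i(t)=i}\phi_t(w_t), \qquad s_j(w)=\sum_{t:\, j(t)=j}\psi_t(w_t).\]
Define the {\em tails} at $t$ by
\[ r^t(w)=\sum_{\substack{t'\geq t\\ i(t')=i(t)}}\phi_{t'}(w_{t'}), \qquad s^t(w)=\sum_{\substack{t'\geq t\\ j(t')=j(t)}}\psi_{t'}(w_{t'}),\]
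and let
\[\kappa_t(w)=\langle r_{i(t)}(w)-r^t(w),\, s^t(w)\rangle.\]

\begin{lemma}\label{tails} If $w$ and $w'$ agree at every position before $t$, then
\[\langle r^t(w),\, s^t(w')-s^t(w)\rangle = \langle r_{i(t)}(w),\, s_{j(t)}(w')-s_{j(t)}(w)\rangle-\kappa_t(w')+\kappa_t(w).\] \end{lemma}

\begin{proof} The elements $r_{i(t)}-r^t$ and $s_{j(t)}-s^t$ depend only on the positions before $t$, so each takes the same value at $w$ and $w'$. Therefore
\[\kappa_t(w')-\kappa_t(w)=\langle r_{i(t)}(w)-r^t(w),\, s^t(w')-s^t(w)\rangle\]
and $s_{j(t)}(w')-s_{j(t)}(w)=s^t(w')-s^t(w)$. Substituting these into the right side gives the left side. \end{proof}

Since $\kappa_t$ is a function of a single word, we can make it constant by the pigeonhole principle. Our first application produces a small separating family over $\F_p$.

\begin{lemma}\label{digits} Let $p$ be a prime and let $K,L,a,B$ be positive integers with $K\geq L$ and $aB^{L+1}\leq p$. Then
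\[\Sep_{\F_p}(K,a)\geq \left( \frac{(B/12)^a}{p^{3}}\right)^{L(K-L+1)}.\] \end{lemma}

\begin{proof} A vector $v\in\Z^a$ of Euclidean length $|v|<2\sqrt a$ satisfies $\|v\|_1\leq 2a$. The number of such vectors is therefore at most $2^{2a}\sum_{v\in\Z^a}2^{-\|v\|_1}=12^a$. Choosing points greedily, we find a set $D\subseteq\{0,\dots,B-1\}^a$ with $|D|\geq (B/12)^a$ whose distinct points are at distance at least $2\sqrt a$.

Take $A=\Z^a$ with the usual inner product. Let $\cT$ consist of the pairs $t=(i,h)$ with $0\leq i\leq K-L$ and $0\leq h<L$, in lexicographic order. Put
\[ i(t)=i,\qquad j(t)=i+h,\qquad \phi_t(v)=B^{L-1-h}v,\qquad \psi_t(v)=B^hv.\]
Let $R_w$ and $S_w$ be the reductions modulo $p$ of the matrices with rows $r_0(w),\dots,r_{K-1}(w)$ and $s_0(w),\dots,s_{K-1}(w)$ respectively.

Let $t'=(i',h')$ be a position after $t=(i,h)$. If $i(t')=i(t)$ then $h'>h$, while if $j(t')=j(t)$ then $i'>i$ and $h'<h$. So $w_t$ is the vector of leading base $B$ digits of both tails. That is,
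\begin{equation}\label{leading} r^t(w)\in B^{L-1-h}\left(w_t+[0,1)^a\right), \qquad s^t(w)\in B^h\left(w_t+[0,1)^a\right).\end{equation}
In particular, the entries of $r^t(w)$ lie in $[0,B^{L-h})$ and those of $s^t(w)$ lie in $[0,B^{h+1})$.

The integer $|s^t(w)|^2$ is less than $aB^{2L}\leq p^2$. Hence there is a set $W\subseteq D^{\cT}$ of size at least $(|D|/p^3)^{|\cT|}$ on which, for every $t$, both $|s^t(w)|^2$ and $\kappa_t(w) \bmod p$ are constant. It remains to show that $W$ is separating.

Suppose that $w,w'\in W$ are distinct and $R_wS_{w'}^T=R_wS_w^T$. Let $t=(i,h)$ be the first position where they differ. By Lemma \ref{tails}, the integer $\langle r^t(w),s^t(w')-s^t(w)\rangle$ is divisible by $p$. Its absolute value is less than $aB^{L-h}B^{h+1}\leq p$, so it is zero. Put
\[ x=B^{-(L-1-h)}r^t(w),\qquad y=B^{-h}s^t(w),\qquad y'=B^{-h}s^t(w').\]
We have $\langle x,y'\rangle=\langle x,y\rangle$ and $|y'|=|y|$, so $|x-y'|=|x-y|$. By \eqref{leading}, both $x-y$ and $(x-y')-(w_t-w'_t)$ lie in $(-1,1)^a$. Thus
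\[|w_t-w'_t|<|x-y'|+\sqrt a=|x-y|+\sqrt a<2\sqrt a.\]
This forces $w_t=w'_t$, a contradiction. \end{proof}

Lemma \ref{digits} is efficient only when the length $a$ of the rows is small compared to $p$, and it applies only to prime fields. Our second application of Lemma \ref{tails} removes both restrictions. We divide long rows into short blocks, and arrange for the two tails to overlap in just one block. We also treat the powers of a generator of $\F_q$ as digits.

\begin{lemma}\label{blocks} Let $q=p^f$, and let $K,a,b,\mu,\ell,N$ be positive integers with $(\mu+1)\ell\leq f+1$ and $N\geq b\mu$. Then
\[\Sep_{\F_q}(NK,ba)\geq\left(\frac{\Sep_{\F_p}(K,a)}{p^{K^2}}\right)^{(N-b\mu+1)b\mu\ell}.\] \end{lemma}

\begin{proof} Choose $\theta$ such that $1,\theta,\dots,\theta^{f-1}$ is a basis of $\F_q$ over $\F_p$. Let $D$ be a largest separating family of shape $K\times a$ over $\F_p$, with matrices $P_v,Q_v$ for $v\in D$. Let $A$ be the group of $K\times ba$ matrices over $\F_q$, with the pairing $\langle X,Y\rangle=XY^T$. We regard an element of $A$ as a sequence of $K\times a$ blocks, numbered from $0$ to $b-1$.

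Let $\cT$ consist of the quadruples $t=(i,c,u,e)$ with
\[0\leq i\leq N-b\mu,\qquad 0\leq c<b,\qquad 0\leq u<\mu,\qquad 0\leq e<\ell,\]
in lexicographic order. Put
\begin{align*} i(t)&=i, & d(t)&=(\mu-u)\ell-1-e,\\ j(t)&=i+c\mu+u, & d^*(t)&=(u+1)\ell-1-e. \end{align*}
Then $0\leq i(t),j(t)<N$. The integers $d(t)$ and $d^*(t)$ are nonnegative, and
\begin{equation}\label{degree} d(t)+d^*(t)\leq(\mu+1)\ell-2\leq f-1.\end{equation}
Let $\phi_t(v)$ be $\theta^{d(t)}P_v$ in block $c$, let $\psi_t(v)$ be $\theta^{d^*(t)}Q_v$ in block $c$, and let both vanish in all other blocks. Form the $NK\times ba$ matrix $R_w$ by stacking $r_0(w),\dots,r_{N-1}(w)$, and form $S_w$ from the $s_j(w)$ in the same way.

Let $t'=(i',c',u',e')$ be a position after $t=(i,c,u,e)$.
\begin{itemize}
\item If $i(t')=i(t)$, then either $c'>c$, or $c'=c$ and $d(t')<d(t)$.
\item If $j(t')=j(t)$, then either $c'<c$, or $c'=c$ and $d^*(t')<d^*(t)$.
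\end{itemize}
The first claim holds because $d(t)=\mu\ell-1-(u\ell+e)$. For the second, if $i'=i$ then $(c',u')=(c,u)$ and $e'>e$. If $i'>i$ then $c'\mu+u'<c\mu+u$. In that case either $c'<c$, or $c'=c$ and $u'<u$, which gives $d^*(t')<u\ell\leq d^*(t)$.

Thus $r^t$ vanishes in the blocks before $c$, and $s^t$ vanishes in the blocks after $c$. Only block $c$ contributes to their pairing, and in that block the term of highest degree in $\theta$ in each tail comes from the position $t$. So for any words $w,w'$, the matrix $\langle r^t(w),s^t(w')-s^t(w)\rangle$ equals
\[\theta^{d(t)+d^*(t)}P_{w_t}(Q_{w'_t}-Q_{w_t})^T\]
plus a sum of matrices over $\F_p$ multiplied by lower powers of $\theta$. Let $\pi_t$ send a $K\times K$ matrix over $\F_q$ to its coefficient of $\theta^{d(t)+d^*(t)}$, which is one of our basis vectors by \eqref{degree}. We conclude that
\begin{equation}\label{top} \pi_t\langle r^t(w),\,s^t(w')-s^t(w)\rangle=P_{w_t}(Q_{w'_t}-Q_{w_t})^T.\end{equation}

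There is a set $W\subseteq D^{\cT}$ of size at least $(|D|/p^{K^2})^{|\cT|}$ on which every function $\pi_t\circ\kappa_t$ is constant. Suppose that $w,w'\in W$ satisfy $R_wS_{w'}^T=R_wS_w^T$ and agree before $t$. By Lemma \ref{tails}, the left side of \eqref{top} vanishes. As $D$ is separating, $w_t=w'_t$. By induction on $t$ we get $w=w'$, so $W$ is separating. \end{proof}

\begin{theo}\label{separating} Let $L$ be an integer larger than a suitable absolute constant, let $p$ be a prime with $\log p\geq L^2$, and let $q$ be any power of $p$. If $k$ and $m$ are positive multiples of $L^5$ with $m\leq 2Lk$, then
\[\Sep_{\F_q}(k,m)\geq q^{(1-O(1/L))km}.\] \end{theo}

\begin{proof} Let $K=L^2$, $a=L^5$, and $B=\lfloor (p/a)^{1/(L+1)}\rfloor\geq 1$. Because $\log p\geq L^2$,
\[\log(B/12)\geq\frac{\log p}{L+1}-O(1)\geq(1-O(1/L))\frac{\log p}{L}.\]
Also $a/L=L^4$ and $K-L+1\geq(1-1/L)K$. So Lemma \ref{digits} gives $\Sep_{\F_p}(K,a)\geq p^{(1-O(1/L))Ka}$. As $K/a=L^{-3}$, it follows that
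\[ p^{-K^2}\Sep_{\F_p}(K,a)\geq p^{(1-O(1/L))Ka}.\]

Write $q=p^f$, and put
\[\ell=\lceil f/L\rceil,\qquad \mu=\lfloor (f+1)/\ell\rfloor-1,\qquad b=m/a,\qquad N=k/K.\]
Then $(\mu+1)\ell\leq f+1$ and $\mu\ell\geq f-2(\ell-1)\geq(1-2/L)f$. In particular $\mu\geq 1$. Furthermore $\mu\leq f/\ell\leq L$, so
\[ b\mu\leq m/L^4\leq 2k/L^3=2N/L.\]
Hence Lemma \ref{blocks} applies, with exponent at least $(1-2/L)^2Nbf$. Since $p^{Ka\cdot Nbf}=q^{km}$, the result follows. \end{proof}

\section{Classical Groups}

We begin with two standard facts about the triple product property. The second is the construction of Ruzsa and Szemer\'edi \cite{RS}; see \cite{BCCGNSU} for a more general passage from triple products to matchings.

\begin{lemma}\label{standard} Suppose that $G$ has three subsets with the triple product property, each of size at least $N\geq 1$.
\begin{enumerate}
\item A subgroup of index $d$ has three such subsets, each of size at least $N/d$.
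\item $M(G)\geq N^2e^{-O(\sqrt{\log N})}$.
\end{enumerate} \end{lemma}

\begin{proof} The property survives shrinking the sets and translating each of them on the right. For (1), intersect each set with the right coset of the subgroup that contains the most of its elements, and translate.

For (2) we may assume $N\geq 3$. Let $n=\lfloor N/3\rfloor$, and label $3n$ elements of each of the three sets as $s_x$, $t_x$, and $u_x$ for $1\leq x\leq 3n$. By \cite{Behrend}, there is a set $E\subseteq\{1,\dots,n\}$ of size at least $ne^{-O(\sqrt{\log n})}$ with no nontrivial three-term progression. Consider the triples
\[(s_x^{-1}t_{x+e},\ t_{x+e}^{-1}u_{x+2e},\ u_{x+2e}^{-1}s_x),\qquad 1\leq x\leq n,\quad e\in E.\]
Multiply the first entry for $(x_1,e_1)$, the second for $(x_2,e_2)$, and the third for $(x_3,e_3)$. By the triple product property, the result is $1$ exactly when
\[x_1=x_3,\qquad x_1+e_1=x_2+e_2,\qquad x_2+2e_2=x_3+2e_3.\]
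These equations imply $e_1+e_2=2e_3$, so they hold exactly when the three pairs coincide. Thus we have a matching of size $n|E|$. \end{proof}

Our triples will have a special form.

\begin{defi} A {\em triangular triple} $(A,B,C)$ in a group consists of subgroups $A,B$ with $A\cap B=\{1\}$ and a nonempty subset $C$ such that $c^{-1}c'\notin AB$ for distinct $c,c'\in C$. \end{defi}

In this situation $A,B,C^{-1}$ have the triple product property. Indeed, if $ab\,c'^{-1}c=1$ then $c^{-1}c'=ab$, so $c=c'$, and then $a=b=1$.

We treat all classical groups together. Let $q$ be odd, and fix a ring $F$, an involution of $F$, and a sign $\epsilon$ from one row of the following table.
\[\begin{array}{c|c|c|c}
F&\text{involution}&\epsilon&G_\nu\\ \hline
\F_q\times\F_q&(x,y)\mapsto(y,x)&1&GL_{2\nu}(\F_q)\\
\F_{q^2}&x\mapsto x^q&1&U_{2\nu}(\F_q)\\
\F_q&\text{identity}&-1&Sp_{2\nu}(\F_q)\\
\F_q&\text{identity}&1&O^+_{2\nu}(\F_q)
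\end{array}\]
Write $X^*$ for the conjugate transpose of $X$. Let $V_\nu=F^{2\nu}$, with standard basis $e_1,\dots,e_\nu,f_1,\dots,f_\nu$ and with the form
\[(x,y)=x^*J_\nu y,\qquad J_\nu=\begin{pmatrix}0&I\\ \epsilon I&0\end{pmatrix}.\]
Then $G_\nu$ is the group of matrices $g$ over $F$ with $g^*J_\nu g=J_\nu$. In the first row, $g$ is a pair $(g_1,g_2)$ of matrices over $\F_q$ with $g_2^TJ_\nu g_1=J_\nu$, and $g\mapsto g_1$ is the stated isomorphism.

By Witt's theorem, any $2k$ vectors of $V_\nu$ with Gram matrix $J_k$ are the images of $e_1,\dots,e_k,f_1,\dots,f_k$ under some element of $G_\nu$. In the first row this is elementary. Such vectors amount to a pair of matrices $(X_1,X_2)$ with $PX_1=I$, where $P=J_k^{-1}X_2^TJ_\nu$. The group acts by $(X_1,P)\mapsto(g_1X_1,Pg_1^{-1})$, and this action is transitive because $\F_q^{2\nu}$ is the direct sum of the image of $X_1$ and the kernel of $P$.

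Now fix positive integers $k$ and $\nu$ with $\nu>2k$. Write elements of $G_\nu$ as $3\times 3$ block matrices according to the decomposition
\[V_\nu=\operatorname{span}(e_1,\dots,e_k)\oplus V_{\nu-k}\oplus\operatorname{span}(f_1,\dots,f_k).\]
Identify $g\in G_{\nu-k}$ with $\diag(I,g,I)$. Let $N^+$ and $N^-$ be the groups of block upper and block lower triangular elements of $G_\nu$ whose diagonal blocks are identity matrices. Both are normalized by $G_{\nu-k}$. By uniqueness of the block $LDU$ decomposition, the product map
\begin{equation}\label{ldu} N^-\times G_{\nu-k}\times N^+\to G_\nu\end{equation}
is injective.

\begin{lemma}\label{unipotent} We have $|N^-|=|N^+|\geq|F|^{2k(\nu-k)}$. \end{lemma}

\begin{proof} The two groups are conjugate under the isometry that sends $e_i$ to $f_i$ and $f_i$ to $\epsilon e_i$ for $i\leq k$, and fixes $V_{\nu-k}$. For each $2(\nu-k)\times k$ matrix $Y$ over $F$, a direct calculation using $J_{\nu-k}^*=\epsilon J_{\nu-k}$ shows that
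\[\begin{pmatrix} I&-(J_{\nu-k}Y)^*&-\frac{\epsilon}{2}Y^*J_{\nu-k}Y\\ 0&I&Y\\ 0&0&I\end{pmatrix}\]
lies in $N^+$. \end{proof}

\begin{lemma}\label{omega} There is a nonempty subset $\Omega$ of $G_\nu$ with
\[|\Omega|\geq|F|^{-4k^2}\Sep_F(k,2(\nu-2k))\]
such that $\omega^{-1}\omega'\notin N^-G_{\nu-k}N^+$ for distinct $\omega,\omega'\in\Omega$. \end{lemma}

\begin{proof} Write $V_\nu$ as an orthogonal sum of a copy of $V_{\nu-2k}$ and a copy of $V_{2k}$. Let $W$ be a largest separating family of shape $k\times 2(\nu-2k)$ over $F$. For $w\in W$ and $1\leq i,j\leq k$, let $y_j(w)\in V_{\nu-2k}$ be the transpose of row $j$ of $S_w$. Let $x_i(w)\in V_{\nu-2k}$ be the vector for which $x_i(w)^*J_{\nu-2k}$ is row $i$ of $R_w$. Then
\[(x_i(w),y_j(w'))=(R_wS_{w'}^T)_{ij}.\]

Shrinking $W$ by a factor of at most $|F|^{4k^2}$, we may assume that the Gram matrix $\Gamma$ of $y_1(w),\dots,y_k(w),x_1(w),\dots,x_k(w)$ does not depend on $w$. The matrix $H=J_k-\Gamma$ satisfies $H^*=\epsilon H$. Let $z_1,\dots,z_{2k}\in V_{2k}$ be the columns of the $4k\times 2k$ matrix $\left(\begin{smallmatrix}I\\ H/2\end{smallmatrix}\right)$. Their Gram matrix is $(H+\epsilon H^*)/2=H$. Hence the vectors $y_j(w)+z_j$ and $x_i(w)+z_{k+i}$ have Gram matrix $J_k$, and there is an $\omega_w\in G_\nu$ with
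\[\omega_we_j=y_j(w)+z_j,\qquad \omega_wf_i=x_i(w)+z_{k+i}\qquad(1\leq i,j\leq k).\]

Suppose that $g=\omega_w^{-1}\omega_{w'}$ lies in $N^-G_{\nu-k}N^+$. Then the upper left block of $g$ is $I$, which means that $(f_i,ge_j)=(f_i,e_j)$ for all $i,j\leq k$. As $\omega_w$ is an isometry,
\[0=(\omega_wf_i,\omega_{w'}e_j)-(\omega_wf_i,\omega_we_j)=(R_wS_{w'}^T-R_wS_w^T)_{ij}.\]
Therefore $w=w'$. In particular the $\omega_w$ are distinct, and we may take $\Omega=\{\omega_w\mid w\in W\}$. \end{proof}

\begin{lemma}\label{induction} If $(A,B,C)$ is a triangular triple in $G_{\nu-k}$, then $(N^-A,BN^+,\Omega C)$ is a triangular triple in $G_\nu$. Its three sets have sizes $|N^-||A|$, $|N^+||B|$, and $|\Omega||C|$. \end{lemma}

\begin{proof} The sets $N^-A$ and $BN^+$ are subgroups because $G_{\nu-k}$ normalizes $N^-$ and $N^+$. The injectivity of \eqref{ldu} shows that they have the stated sizes and that their intersection is $A\cap B=\{1\}$.

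Suppose that
\[(\omega c)^{-1}\omega'c'=n^-ab\,n^+\]
with $\omega,\omega'\in\Omega$, $c,c'\in C$, $a\in A$, $b\in B$, and $n^\pm\in N^\pm$. Then $\omega^{-1}\omega'=c\,n^-ab\,n^+c'^{-1}$ lies in $N^-G_{\nu-k}N^+$, so $\omega=\omega'$ by Lemma \ref{omega}. The injectivity of \eqref{ldu} now gives $c^{-1}c'=ab$, so $c=c'$. This proves that the triple is triangular. The case $n^-=a=b=n^+=1$ shows that the products $\omega c$ are distinct. \end{proof}

\begin{theo}\label{main} Let $G$ be a finite simple group of Lie type, or a group $SL_n(\F_q)$, of rank $r$ and characteristic $p$. Let $\eta=r^{-1/7}+(\log p)^{-1/2}$. Then $G$ has three subsets with the triple product property, each of size at least $|G|^{1/2-O(\eta)}$. Consequently
\[\alpha(G)\leq 2+O(\eta)\qquad\text{and}\qquad M(G)\geq|G|^{1-O(\eta)}.\] \end{theo}

\begin{proof} Let $L=\lfloor\min(r^{1/7},\sqrt{\log p})\rfloor$. If $L$ is less than a given constant, then $\eta$ is bounded below and the theorem is trivial. So we may assume that $L$ is large. Then $1/L=O(\eta)$, the prime $p$ is odd, and $G$ is a classical group over some $\F_q$. Let $n\geq r\geq L^7$ be the dimension of its natural module, and use the corresponding row of the table. In each case
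\begin{equation}\label{order} |G|\leq|F|^{n^2/2+n}.\end{equation}

Let $\nu$ be the largest multiple of $L^6$ with $2\nu\leq n-2$, so that $\nu=(1-O(1/L))n/2$. Let $k=\nu/L$, which is a multiple of $L^5$. For $3\leq j\leq L$, Theorem \ref{separating} gives
\[\Sep_F(k,2(j-2)k)\geq|F|^{(1-O(1/L))2(j-2)k^2}\geq|F|^{2jk^2-O(k^2)}.\]
When $F=\F_q\times\F_q$, we use here the product of two separating families over $\F_q$.

Start from the trivial triangular triple in $G_{2k}$, and apply Lemma \ref{induction} to pass from $G_{(j-1)k}$ to $G_{jk}$ for $j=3,\dots,L$. By Lemmas \ref{unipotent} and \ref{omega}, step $j$ multiplies the size of each set by at least $|F|^{2jk^2-O(k^2)}$. We end with a triangular triple in $G_\nu$ whose sets each have size at least
\[|F|^{L^2k^2-O(Lk^2)}=|F|^{(1-O(1/L))\nu^2}.\]

In the unitary, symplectic, and orthogonal cases, the natural module of $G$ has Witt index at least $n/2-1\geq\nu$. So in every case $G_\nu$ acts on this module, preserving the form if there is one, through a summand of dimension $2\nu$ and trivially on a nonzero complement. The commutator subgroup of $G_\nu$ then lies in the relevant group $SL_n$, $SU_n$, $Sp_n$, or $\Omega_n$. It contains no scalar other than $1$, so it embeds in $G$. Its index in $G_\nu$ is respectively $q-1$, $q+1$, $1$, or $4$, and is thus at most $|F|^2$.

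By Lemma \ref{standard}(1) and \eqref{order}, the group $G$ has three subsets with the triple product property, each of size at least
\[|F|^{(1-O(1/L))n^2/4}\geq|G|^{1/2-O(\eta)}.\]
The bound on $\alpha(G)$ follows. The bound on $M(G)$ follows from Lemma \ref{standard}(2), because $|G|\geq p$ implies $\sqrt{\log|G|}\leq\eta\log|G|$. \end{proof}

\begin{remark} The same proof applies to $GL_n(\F_q)$ and to the full unitary, symplectic, and orthogonal groups. Products of matchings are matchings, so we also get $M(G^N)\geq|G|^{(1-O(\eta))N}$ for all $N$. Thus the constant $\delta$ in Sawin's bound $M(G^N)\leq\delta^N|G|^N$ can never be smaller than $|G|^{-O(\eta)}$. \end{remark}

\section{Upper Bounds}

To finish the classification we need power savings in bounded characteristic and in bounded rank.

For bounded characteristic we use the polynomial method of \cite{CLP,EG}, in the form involving ideals of cube zero found in \cite{Petrov,Sawin}. Following an argument of Umans, \cite{Sawin} takes the ideal from a normal subgroup. Averaging over conjugates allows any subgroup.

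\begin{lemma}\label{subgroup} Let $H$ be a subgroup of $G$, and let $I$ be a two-sided ideal of codimension $d$ in $\F_p[H]$ with $I^3=0$. Then $M(G)\leq 3d|G|/|H|$. \end{lemma}

\begin{proof} Let $(s_i,t_i,u_i)$ be a matching of size $M$. For $a,b\in G$, let $S_{a,b}$ be the set of $h\in H$ such that $ahb^{-1}=s_i$ for some $i$, ordered by increasing $i$. Define $T_{a,b}$ and $U_{a,b}$ in the same way from the $t_i$ and the $u_i$, except that $T_{a,b}$ is ordered by decreasing $i$.

Call an element of one of these ordered sets a {\em pivot} if its image in $\F_p[H]/I$ is not in the span of the images of the earlier elements. Each set has at most $d$ pivots. We have $S_{ah,b}=h^{-1}S_{a,b}$ as ordered sets, so $h$ is a pivot of $S_{a,b}$ exactly when $1$ is a pivot of $S_{ah,b}$. Hence $1$ is a pivot of $S_{a,b}$ for at most $d|G|^2/|H|$ pairs $(a,b)$. The same is true for $T$ and $U$.

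Given an index $i$ and $a\in G$, put $b=s_i^{-1}a$ and $c=t_i^{-1}b$. Then $ab^{-1}=s_i$, $bc^{-1}=t_i$, and $ca^{-1}=u_i$. So $1$ lies in each of $S_{a,b}$, $T_{b,c}$, and $U_{c,a}$, and each of the pairs $(a,b)$, $(b,c)$, $(c,a)$ determines $(i,a)$. If $M|G|>3d|G|^2/|H|$, we can therefore choose $(i,a)$ so that $1$ is a pivot of none of the three sets.

This gives $x,y,z\in I$, each equal to $1$ plus a linear combination of earlier elements of $S_{a,b}$, $T_{b,c}$, and $U_{c,a}$ respectively. Suppose that $h_1h_2h_3=1$ with $h_1,h_2,h_3$ in their respective supports. Then $ah_1b^{-1}$, $bh_2c^{-1}$, and $ch_3a^{-1}$ multiply to $1$, so they form a triple of the matching. Its index is at most $i$ and at least $i$, so $h_1=h_2=h_3=1$. Thus the coefficient of $1$ in $xyz$ is $1$, contradicting $I^3=0$. \end{proof}

\begin{lemma}\label{upper} There is an absolute constant $c>0$ such that every group $G$ as in Theorem \ref{main} satisfies
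\[M(G)\leq|G|^{1-c/\log p}\qquad\text{and}\qquad M(G)\leq 3|G|^{1-c/r}.\] \end{lemma}

\begin{proof} The group $G$ has an elementary abelian subgroup $H$ of order $p^s\geq|G|^{c'}$, for an absolute constant $c'>0$ (see \cite[Table 3.3.1]{GLS}). In bounded rank, a root subgroup in the center of a Sylow $p$-subgroup suffices. In large rank one can use block matrices of the form $\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$.

We have $\F_p[H]\cong\F_p[x_1,\dots,x_s]/(x_1^p,\dots,x_s^p)$. The monomials of degree greater than $(p-1)s/3$ span an ideal whose cube is zero, and by Hoeffding's inequality its codimension is at most $e^{-s/18}|H|$. So Lemma \ref{subgroup} gives $M(G)\leq 3e^{-s/18}|G|$. The same argument for $H^N\subseteq G^N$ gives
\[M(G)^N\leq M(G^N)\leq 3e^{-sN/18}|G|^N.\]
Letting $N\to\infty$ and using $s\geq c'\log|G|/\log p$, we obtain the first bound.

For the second bound we follow \cite{Pratt}. Let $D$ be the least degree of a nontrivial irreducible complex representation of $G$. Gowers \cite[Theorem 3.3]{Gowers} proved that if $S,T,U\subseteq G$ and $stu\neq 1$ for all $(s,t,u)\in S\times T\times U$, then $|S||T||U|\leq|G|^3/D$. Given a matching of size $M\geq 2$, apply this to the first $\lfloor M/2\rfloor$ of the $s_i$, the last $\lfloor M/2\rfloor$ of the $t_i$, and all of the $u_i$. We get $M\leq 3|G|D^{-1/3}$. By Landazuri and Seitz \cite{LS}, we have $D\geq|G|^{c''/r}$ for an absolute constant $c''>0$, except for $SL_2(\F_2)$ and $SL_2(\F_3)$. These two groups are covered by decreasing $c$. \end{proof}

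\begin{theo}\label{classification} Let $G$ run through a sequence of groups as in Theorem \ref{main}, with $|G|\to\infty$. The following are equivalent:
\begin{enumerate}
\item $\alpha(G)\to 2$.
\item $M(G)=|G|^{1-o(1)}$.
\item $r\to\infty$ and $p\to\infty$.
\end{enumerate} \end{theo}

\begin{proof} Under (1), there are sets with the triple product property and $|S||T||U|=|G|^{3/2-o(1)}$. The product of any two of the three sizes is at most $|G|$, so each is at least $|G|^{1/2-o(1)}$. Lemma \ref{standard}(2) then gives (2). Lemma \ref{upper} shows that (2) implies (3), and Theorem \ref{main} shows that (3) implies (1). \end{proof}

\begin{theo}\label{simple} Let $\mathcal G$ be a family of finite simple groups. There is a $c>0$ with $M(G)\leq|G|^{1-c}$ for all $G\in\mathcal G$ if and only if $\mathcal G$ contains only finitely many cyclic and alternating groups and $\min(r,p)$ is bounded on its members of Lie type. \end{theo}

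\begin{proof} Every nontrivial group has $M(G)<|G|$, so finitely many groups may be ignored. The conditions are then sufficient by Lemma \ref{upper} and the classification of finite simple groups.

For necessity, we check that $M(G)=|G|^{1-o(1)}$ along each of the three excluded kinds of sequence. In $\Z/p\Z$, take the triples $(e,e,-2e)$, with $e$ in a Behrend set contained in $[1,p/3]$. For alternating groups, apply both parts of Lemma \ref{standard} to the triples in the symmetric groups from \cite[Theorem 3.3]{CU}. For groups of Lie type with $\min(r,p)\to\infty$, apply Theorem \ref{main}. \end{proof}

\begin{remark} Two questions remain. First, we have not determined the exact rate. Up to constants, the saving in the exponent of $M(G)$ lies between $1/r+1/\log p$ and $r^{-1/7}+(\log p)^{-1/2}$, and we made no effort to optimize the exponent $1/7$. Second, the first bound of Lemma \ref{upper} holds for all powers $G^N$, but the proof of the second does not extend to them. In particular, we do not know whether matchings in the groups $PSL_2(\F_p)^N$ studied in \cite{Sawin} admit a power saving that is uniform in $p$ and $N$. \end{remark}

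\end{document}
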